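# A Data-Rate Theorem for Tracking Gauss–Markov Processes over Packet-Drop Channels without Acknowledgments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate needed to track unstable vector Gauss–Markov processes over a packet-erasure link that returns no acknowledgments. The erasures may be independent or bursty, as in the Gilbert–Elliott model. In the limit of many processes, the threshold for a bounded mean square error is

$$R^*=\sum_{|\lambda|>1}\frac{\log|\lambda|}{g(2\log|\lambda|)},$$

where the sum is over the eigenvalues of the system matrix, and $g(a)$ is the fraction of arriving packets whose large-deviation exponent is $a$. For a single process, the formula holds to within a number of bits that does not depend on the dimension. When a decoding delay is allowed, we determine the entire tradeoff between rate and distortion in the same sense. It exceeds the rate predicted by source–channel separation by an explicit constant. Below $R^*$, the error grows exponentially with the acknowledgment delay, and is infinite if acknowledgments are lost often enough. We also determine, up to the same gap, the anytime rate region of Sahai and Mitter for these channels without feedback. The converse examines each unstable mode on its own time scale, and connects the scales by an entropy inequality for tilted erasure processes.

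## I. Introduction

Over a noiseless link, an unstable linear process can be tracked with bounded error once the rate exceeds the sum of the logarithms of the moduli of its unstable eigenvalues [2], [3]. A basic question of networked estimation is what replaces this data-rate theorem when packets are lost.

Much of what is known assumes acknowledgments (ACKs), as in networks based on the Transmission Control Protocol. Minero *et al.* [4] treated rates that are random but known causally at both ends. Khina, Kostina, Khisti and Hassibi [1] found the minimum mean square error (MMSE) for tracking many scalar processes with instantaneous ACKs. With coefficient $\alpha$, rate $R$ and arrival probability $\beta$, it is bounded if and only if

$$\alpha^2\left(1-\beta+\beta2^{-2R}\right)<1. \tag{1}$$

They also gave a scheme for ACKs delayed by one step, and left matrix coefficients and longer delays untreated.

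Networks based on the User Datagram Protocol return no ACKs. Sequential coding over such links has been studied for bounded erasure bursts [5]. For random erasures and unstable processes, the closest work is that of Sahai and Mitter [6]–[8]. They showed that an unstable eigenvalue $\lambda$ calls for a bit stream of rate $\log|\lambda|$ whose error probability decays in the delay with exponent $2\log|\lambda|$. A prescribed distortion calls for one further stream, of ordinary reliability.

For a single stream without feedback, the delay exponent is bounded from above by Pinsker's argument [9], [10] and from below by random tree codes [6], [11]. These bounds meet for large packets. Several streams lead to the *anytime rate region* [7]. The general bounds on it in [7] come from merging streams, and can be far apart. To our knowledge, matching bounds without feedback were not known for erasure channels, even for two streams.

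The analogous block-coding problem is solved by priority encoding, in which each message gets its own part of every packet [12], [13]. The converse there rests on Han's inequality [14]. It does not carry over directly to streaming. Pinsker's argument reveals all past bits to the decoder, including those of the less protected streams, which are the interference that one needs to account for. Moreover, for streams with fixed deadlines over burst-erasure channels, the known optimal codes combine the streams [15].

We show that separate protection of the modes is nevertheless optimal for tracking. The reason is that a bounded MMSE imposes a requirement at *every* delay. We may therefore test the most unstable mode on a long time scale, the next one on a much shorter scale, and so on.

The model is given in Sec. II, and the data-rate theorem is proved in Sec. III. Sec. IV gives the rate–distortion tradeoff, Sec. V treats delayed and lost ACKs, and Sec. VI gives the anytime rate region. We apply the results to control in Sec. VII and discuss their limits in Sec. VIII.

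### A. Notation

Logarithms are to base 2, and $\log^+x=\max\{\log x,0\}$. Intervals of time consist of integers. The Euclidean norm and the induced matrix norm are denoted by $\|\cdot\|$, and $\mathbf s^t=(\mathbf s_1,\dots,\mathbf s_t)$. We write $\operatorname{mmse}(v|\mathcal G)=\mathbb E\|v-\mathbb E[v|\mathcal G]\|^2$. The letter $c$ denotes a finite constant that may change between occurrences.

## II. Problem Statement

*State dynamics.* There are $N$ independent copies of the process

$$s_t=As_{t-1}+w_t\in\mathbb R^n,\qquad s_0=0,$$

where the $w_t$ are i.i.d. zero-mean Gaussian with covariance $W\succ0$. The copies form the frame $\mathbf s_t$, on which matrices act copy by copy.

We assume that $A$ has an eigenvalue outside the unit circle. Let $\mu_1>\dots>\mu_J>1$ be the distinct moduli of such eigenvalues. In a suitable real basis, $A=\operatorname{diag}(A_1,\dots,A_{J+1})$, where $A_j$ has dimension $n_j$. For $j\le J$, all eigenvalues of $A_j$ have modulus $\mu_j$. The last block, which may be absent, holds the eigenvalues in the closed unit disk, and we set $\mu_{J+1}=1$. The corresponding components of the state are $s_t^{(j)}$. Define

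$$r_j=n_j\log\mu_j,\qquad a_j=2\log\mu_j .$$

*Observer.* At time $t$ it sends $K\ge1$ packets $f_{t,1},\dots,f_{t,K}$, of $\lfloor NR/K\rfloor$ bits each. They are functions of $\mathbf s^t$ and of randomness shared with the state estimator.

*Channel.* A stationary Markov chain $\sigma_t$ on a finite ordered set has transition probabilities $\Pi(\sigma,\sigma')>0$. Given the chain, packets arrive independently, those of time $t$ with probability $p(\sigma_t)$. The channel, the driving noise and the shared randomness are independent. We denote by $x_t$ the fraction of the packets of time $t$ that arrive, and assume that $\beta=\mathbb E[x_t]\in(0,1)$.

We assume that the channel is *monotone*: $p$ is nondecreasing, and all $2\times2$ minors of $\Pi$ are nonnegative. This includes i.i.d. erasures. It also includes the Gilbert–Elliott channel with nonnegative correlation, $\Pi(1,2)+\Pi(2,1)\le1$.

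*State estimator.* It knows which packets arrived, and forms $\hat{\mathbf s}_t$ from those received by time $t+\Delta$. The decoding delay $\Delta\ge0$ is fixed. Real-time tracking is the case $\Delta=0$.

*Distortion.* We set

$$D_t=\frac1N\mathbb E\|\mathbf s_t-\hat{\mathbf s}_t\|^2,\qquad \bar D_T=\frac1T\sum_{t=1}^TD_t,\qquad \bar D_\infty=\limsup_{T\to\infty}\bar D_T .$$

**Definition 1 (Guaranteed arrival fraction).** For $\rho\ge0$, let $2^{-\Lambda(\rho)}$ be the Perron root of the positive matrix

$$\Pi_\rho(\sigma,\sigma')=\Pi(\sigma,\sigma')\left(1-p(\sigma')+p(\sigma')2^{-\rho/K}\right)^K .$$

For $a\ge0$, define

$$g(a)=\sup_{\rho>0}\frac{\Lambda(\rho)-a}{\rho}. \tag{2}$$

By the Perron–Frobenius theorem, for each $\rho$,

$$c^{-1}2^{-m\Lambda(\rho)}\le\mathbb E\left[2^{-\rho(x_1+\dots+x_m)}\right]\le c\,2^{-m\Lambda(\rho)}. \tag{3}$$

The function $\Lambda$ is smooth, concave, nondecreasing and bounded, with $\Lambda(0)=0$ and $\Lambda'(0)=\beta$. Hence $g$ is nonnegative and nonincreasing, $g(0)=\beta$, and $g(a)>0$ exactly when $a<\Lambda(\infty)$. For i.i.d. erasures and $0<a<-K\log(1-\beta)$, the value $g(a)$ is the root in $(0,\beta)$ of

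$$g\log\frac g\beta+(1-g)\log\frac{1-g}{1-\beta}=\frac aK .$$

If $g(a_1)>0$, the supremum in (2) for $a=a_1$ is attained at some $\rho^*$. We then define

$$C=K\left\lceil\frac{\rho^*}K\right\rceil,\qquad \Gamma=C\left(1+\ln\frac{\beta}{g(a_1)}\right)+K. \tag{4}$$

The constant $\Gamma$ depends only on the channel and on the spectral radius of $A$.

## III. Data-Rate Theorem without ACKs

**Theorem 1 (Minimum rate).** *Let*

$$R^*=\sum_{j=1}^J\frac{r_j}{g(a_j)},$$

*with $R^*=\infty$ if $g(a_1)=0$.*

*(a) If $R>R^*+\Gamma/N$, there is a deterministic scheme with $\Delta=0$ and $\sup_tD_t<\infty$.*

*(b) If $R<R^*$, there is $\gamma>0$ such that every scheme, for every $N$ and $\Delta$, has $\bar D_T\ge2^{\gamma T}/T$ for all large $T$.*

*Remark 1.* Thus $R^*$ is the exact threshold in the many-process limit of [1]. For $N=1$, the threshold lies within $\Gamma$ bits of $R^*$, whatever the dimension and the number of distinct eigenvalues.

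*Remark 2.* Take $K=1$, i.i.d. erasures with $\beta=1/2$, and large $N$. Let $A$ have one eigenvalue equal to $1.2$ and nine equal to $1.05$. Comparison with the Shannon capacity requires $R\ge1.79$. The stream-merging bounds of [7], with the single-stream exponent, place the threshold between about $3.17$ and $8.83$. Th. 1 gives $R^*\approx4.83$.

### A. Achievability

The $N$ copies form one process of dimension $Nn$, with the same $\Gamma$ and with $R^*$ multiplied by $N$. We may therefore take $N=1$.

Time is divided into epochs of $\ell$ steps. The channel code combines priority encoding [12] with time-invariant linear tree codes, as in [11].

**Lemma 1 (Channel code).** *Consider finitely many streams with rates $r_j\ge0$ and exponents $a_1\ge a_2\ge\dots\ge0$, where $a_1>0$ and $g(a_1)>0$. Let*

$$R_1>\sum_j\frac{r_j}{g(a_j)}+\Gamma-K .$$

*There are $r_j'>r_j$ and $a_j'>a_j$ such that, for arbitrarily large $\ell$, there is a deterministic code with the following properties.*

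- *It uses at most $R_1/K$ bits of each packet.*
- *It accepts $\ell r'_j$ bits of stream $j$ at the start of each epoch.*
- *The bits of stream $j$ from epochs $1,\dots,k$ are determined at the end of epoch $k+m$, except on an event of probability at most $c\,2^{-a'_j\ell m}$. This event depends only on the arrival pattern.*

*Proof.* For $a\le a_1$, write

$$\frac{\Lambda(\rho)-a}\rho=\frac{\Lambda(\rho)-a_1}\rho+\frac{a_1-a}\rho .$$

For $\rho>\rho^*$, neither term exceeds its value at $\rho^*$. The supremum in (2) may thus be restricted to $\rho\le\rho^*\le C$.

Choose rationals $r'_j>r_j$ and $0<g_j<g(a_j)$ close to these bounds, with $g_j$ nondecreasing in $j$. For each $j$ there is $\rho\in(0,C]$ with

$$\Lambda(\rho)-\rho g_j>a_j. \tag{5}$$

A *lane* consists of $C/K$ bits of every packet. We fill lanes one at a time, taking the streams in the order $1,2,\dots$ and splitting a stream between lanes when needed. A lane whose first stream is $j$ has *level* $g_j$ and room for $Cg_j$ bits per step.

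Suppose that $Z$ lanes are used, with levels $g_{(1)}\le\dots\le g_{(Z)}$. Each lane $z<Z$ is full, and all its streams have $g_j\le g_{(z+1)}$. Since $y\ge1+\ln y$,

$$\sum_j\frac{r'_j}{g_j}\ge C\sum_{z<Z}\frac{g_{(z)}}{g_{(z+1)}}\ge C\left(Z-1-\ln\frac\beta{g_1}\right).$$

Hence $ZC\le R_1$ if the rationals are close enough. Take $\ell$ so that all allocations per epoch are integers.

Consider a lane of level $g_j$, with input blocks $u_k\in\mathbb F_2^{\ell Cg_j}$. In epoch $k$ it sends the $\ell C$ bits $\sum_{i=0}^{k-1}G_iu_{k-i}$. Let $\mathcal A(k,m)$ be the event that some input whose first nonzero block is $u_k$ has zero output at every position received in epochs $k,\dots,k+m-1$. Its probability $P_m$ does not depend on $k$.

Draw the binary matrices $G_i$ independently and uniformly. The output of any fixed input of this kind is then uniform over these $m$ epochs. By the union bound, the inequality $\min\{1,y\}\le y^{\rho/C}$, and (3),

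$$\mathbb E_G[P_m]\le\mathbb E\min\left\{1,2^{C(m\ell g_j-x_1-\dots-x_{m\ell})}\right\}\le c\,2^{-m\ell(\Lambda(\rho)-\rho g_j)} .$$

By (5), $\mathbb E_G\sum_mP_m2^{a'\ell m}<\infty$ for some $a'>a_j$ that does not depend on $\ell$. Fix matrices for which this sum is finite.

By linearity, $u_1,\dots,u_k$ are determined at the end of epoch $k+m$ unless $\mathcal A(i,k+m-i+1)$ occurs for some $i\le k$. This has probability at most $c\,2^{-a'\ell m}$. Every stream in the lane requires an exponent of at most $a_j$. A union bound over the lanes of each stream completes the proof. ∎

The source code sends occasional quantized states, or *checkpoints*, as in [8], [16]. A buffer absorbs the unbounded noise. Let $\delta=\ell^{-\nu}$ for an arbitrary fixed $\nu\ge0$, and let $[\cdot]$ denote coordinatewise rounding. Choose $\epsilon>0$ with $(1+\epsilon)r_j<r'_j$ for all $j$. By Kraft's inequality, there is a prefix code for the integers with lengths at most $(1+\epsilon)\log(1+|i|)+c$.

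**Scheme 1.** The following is done for each $j\le J+1$.

*Observer.* At time $k\ell$:

- Computes $q_k=[s^{(j)}_{k\ell}/\delta]$.
- Encodes the coordinates of $q_k-[A_j^\ell q_{k-1}]$ with the prefix code, and appends them to a first-in first-out buffer.
- Passes $\ell r'_j$ bits from the buffer to the code of Lem. 1, padding with zeros if the buffer empties.

*State estimator.* At time $t$:

- Finds the largest $k$ for which $q_1,\dots,q_k$ can be read from the determined bits. The padding is identified by parsing.
- Outputs $\hat s_t^{(j)}=\delta A_j^{t-k\ell}q_k$, where $q_0=0$.

*Performance analysis.* The vectors $\xi_k=s^{(j)}_{k\ell}-A_j^\ell s^{(j)}_{(k-1)\ell}$ are i.i.d. Gaussian, and

$$\left\|q_k-[A_j^\ell q_{k-1}]\right\|\le\|\xi_k\|/\delta+\sqrt n\left(1+\|A_j^\ell\|\right).$$

Also $\|A_j^m\|\le c(1+m)^n\mu_j^m$. Put $\theta=a'_j/r'_j$. The length of the $k$th description is then at most $L_k$, where the $L_k$ are i.i.d. and

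$$\mathbb E\,2^{\theta L_k}\le c\,\ell^c\,2^{\theta(1+\epsilon)r_j\ell},$$

with constants independent of $\ell$. Fix $\ell$ so large that the right side is at most $2^{\theta r'_j\ell-1}$. In the rest of this analysis, constants may depend on $\ell$.

Suppose that description $k$ has not fully left the buffer with the input of epoch $k+1+m$. Let $i\le k$ be the last description that entered an empty buffer. Then

$$L_i+\dots+L_k>(k-i+1+m)\,\ell r'_j .$$

By Chernoff's bound, the probability that such an $i$ exists is at most

$$\sum_{i\le k}2^{-(k-i+1)}2^{-a'_j\ell m}\le2^{-a'_j\ell m}.$$

The buffer is independent of the arrival pattern. Combining its delay with that of Lem. 1 gives

$$\Pr\{k\text{ is the last known checkpoint at time }t\}\le c(1+t-k\ell)\,2^{-a'_j(t-k\ell)}. \tag{6}$$

For fixed $k$, each $L^p$ norm of $s_t^{(j)}-\delta A_j^{t-k\ell}q_k$ is at most $c_p(1+t-k\ell)^c\mu_j^{t-k\ell}$. Apply Hölder's inequality with a large $p$, and sum over $k$. Since $a'_j>2\log\mu_j$, we obtain

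$$\sup_t\mathbb E\|s_t-\hat s_t\|^{2+\epsilon'}<\infty \tag{7}$$

for some $\epsilon'>0$. This proves Th. 1(a). ∎

### B. Impossibility (Converse)

We prove a statement that also applies to schemes with feedback. For $t_0\ge0$, let $\Xi$ consist of the shared randomness and of the channel states and arrivals at times $1,\dots,t_0$. Let $\mathcal F_t$ be generated by $\Xi$ and $\mathbf s^t$. We call the window $(t_0,t_0+d]$ *blind* if the packets of each time $t\le t_0+d$ are $\mathcal F_t$-measurable. Without ACKs, every window is blind.

**Proposition 1 (Blind windows).** *Let $R<R^*$. There are $\gamma>0$ and $d_0=d_0(\Delta)$, independent of $N$ and of the scheme, such that every blind window of length $d\ge d_0$ contains a time $t$ with $D_t>2^{\gamma d}$.*

Th. 1(b) is the case of the window $(0,T]$. The proof has four steps.

**Step 1: Tilted channels.** A *pattern* $S$ is a set of packet indices $(t,k)$, and $f_S$ denotes the packets in it. Let $P$ be the law of the pattern of arrivals.

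Let $v$ be the right Perron vector of $\Pi_\rho$. Define $Q_\rho$ as the pattern law of the stationary channel whose transition and arrival probabilities are

$$2^{\Lambda(\rho)}\Pi_\rho(\sigma,\sigma')\frac{v(\sigma')}{v(\sigma)},\qquad\frac{p(\sigma)2^{-\rho/K}}{1-p(\sigma)+p(\sigma)2^{-\rho/K}} .$$

Thus $Q_0=P$. We use the following standard properties of this tilting.

1. Under $Q_\rho$, each packet arrives with probability $\beta_\rho=\Lambda'(\rho)>0$. This follows by differentiating the Perron root.
2. On an interval of length $m$, the factors $v$ telescope, so $\log\frac{Q_\rho(S)}{P(S)}=m\Lambda(\rho)-\rho|S|/K+O(1)$. By the ergodic theorem, in $Q_\rho$-probability,
$$\frac1m\log\frac{Q_\rho(S)}{P(S)}\to\kappa(\rho):=\Lambda(\rho)-\rho\Lambda'(\rho). \tag{8}$$
3. On any fixed interval, $Q_\rho$ is the limit as $m\to\infty$ of the laws proportional to $P(S)2^{-\rho|S|/K}$ on $[-m,m]$. This is the Perron–Frobenius theorem, applied on both sides of the interval.

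For every $a>0$ and $\epsilon>0$, some $\rho$ satisfies

$$\kappa(\rho)<a,\qquad\beta_\rho\le g(a)+\epsilon. \tag{9}$$

Indeed, $\kappa$ is continuous and nondecreasing, with $\kappa(0)=0$. If it first reaches $a$ at $\rho_a$, then $\Lambda'(\rho_a)=(\Lambda(\rho_a)-a)/\rho_a\le g(a)$, and we take $\rho$ slightly below $\rho_a$. If it never reaches $a$, we take $\rho$ large. This suffices because $\Lambda$ is bounded and concave, so that $\Lambda'\to0$.

**Step 2: An entropy inequality.** For an interval $B$ and a $\sigma$-field $\mathcal G$, define

$$H_\rho(B|\mathcal G)=\sum_SQ_\rho(S)\,H(f_S|\mathcal G),$$

where $S$ ranges over the patterns on $B$. For i.i.d. erasures, the next lemma is a form of Han's inequality [14].

**Lemma 2.** *For any joint law of the packets and $\mathcal G$, and for $\rho\ge\rho'\ge0$,*

$$\frac{H_\rho(B|\mathcal G)}{\beta_\rho}\ge\frac{H_{\rho'}(B|\mathcal G)}{\beta_{\rho'}} .$$

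*Proof.* Order the packets of $B$, and let $\phi_u(S)=H(f_u|f_{\{u'\in S:\,u'<u\}},\mathcal G)$. This is a nonincreasing function of $S$. By the chain rule and property 1,

$$\frac{H_\rho(B|\mathcal G)}{\beta_\rho}=\sum_u\mathbb E_{Q_\rho}[\phi_u(S)\,|\,u\in S]. \tag{10}$$

Consider the joint weight of the channel states and arrival indicators on $[-m,m]$, multiplied by $2^{-\rho|S|/K}\mathbf 1\{u\in S\}$. Each of its factors depends on one coordinate, or is a kernel in two coordinates with nonnegative $2\times2$ minors. The second assertion is the monotonicity assumption. The weight is therefore log-supermodular on the product lattice.

The FKG inequality [17] states that, under a log-supermodular probability measure on a finite distributive lattice, an increasing and a decreasing function are nonpositively correlated. Replacing $\rho$ by $\rho'$ multiplies the weight by the increasing function $2^{(\rho-\rho')|S|/K}$. It thus cannot increase the mean of $\phi_u$. Let $m\to\infty$, using property 3, and sum as in (10). ∎

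**Step 3: A chain rule over $J$ time scales.** Fix integers $M$ and $\ell$, and put $\ell_j=M^{J-j}\ell$. The block of level $0$ is a blind window $(t_0,t_0+\ell_0]$. For $j=1,\dots,J$, split each block of level $j-1$ into $M$ consecutive blocks of level $j$. These have length $\ell_j$. We write $\hat B$ for the parent of a block $B$.

To each block $B=(\tau,\tau+\ell_j]$ of level $j\ge1$, attach an $\mathcal F_{\tau+\ell_j}$-measurable random variable $v_B$. Give the window the $\sigma$-field $\mathcal F_{t_0}$, and define recursively

$$\mathcal G_B^-=\mathcal G_{\hat B}\vee\mathcal F_\tau,\qquad\mathcal G_B=\mathcal G^-_B\vee\sigma(v_B).$$

Thus $\mathcal G_B^-$ contains everything before $B$, together with the variables attached to the ancestors of $B$.

Given $\rho_1\ge\dots\ge\rho_J\ge\rho_{J+1}=0$, define

$$\iota_j=\frac1{N\ell_0}\sum_{B\text{ of level }j}\ \sum_{S\text{ on }\hat B}Q_{\rho_j}(S)\,I(v_B;f_S|\mathcal G_B^-),$$

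$$h_j=\frac1{N\ell_0}\sum_{B\text{ of level }j}\frac{H_{\rho_{j+1}}(B|\mathcal G_B)}{\beta_{\rho_{j+1}}} .$$

**Lemma 3.** *With these definitions,*

$$R\ge\sum_{j=1}^J\frac{\iota_j}{\beta_{\rho_j}}+h_J .$$

*Proof.* Fix a block $\hat B$ of level $j-1$, with children $B_1,\dots,B_M$, and a pattern $S$ on $\hat B$. Let $S_i$ be the part of $S$ in $B_i$, and abbreviate the $\sigma$-fields of $B_i$ as $\mathcal G_i^-$ and $\mathcal G_i$. Let $\mathcal G^-_{M+1}$ be generated by $\mathcal G_{\hat B}$ and by $\mathcal F_t$ at the end of $\hat B$.

We have $\mathcal G_i\subset\mathcal G_{i+1}^-$, and $f_{S_i}$ is $\mathcal G^-_{i+1}$-measurable. Hence

$$\begin{aligned}H(f_S|\mathcal G_i^-)&=I(v_{B_i};f_S|\mathcal G_i^-)+H(f_{S_i}|\mathcal G_i)+H(f_S|\mathcal G_i,f_{S_i})\\&\ge I(v_{B_i};f_S|\mathcal G_i^-)+H(f_{S_i}|\mathcal G_i)+H(f_S|\mathcal G^-_{i+1}).\end{aligned}$$

Sum over $i$, noting that $\mathcal G_1^-=\mathcal G_{\hat B}$. Then average over $S\sim Q_{\rho_j}$, under which each $S_i$ also has law $Q_{\rho_j}$. Summing over $\hat B$ gives

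$$h_{j-1}\ge\frac{\iota_j}{\beta_{\rho_j}}+\frac1{N\ell_0}\sum_{B\text{ of level }j}\frac{H_{\rho_j}(B|\mathcal G_B)}{\beta_{\rho_j}}\ge\frac{\iota_j}{\beta_{\rho_j}}+h_j,$$

where the last step is Lem. 2. Finally, $h_0\le R$, since a packet has at most $NR/K$ bits. ∎

**Step 4: A small error forces information through the tilted channels.** Fix $\epsilon\in(0,1)$. By (9), there are $\rho_j$ and $\eta>0$ such that

$$\kappa(\rho_j)<a_j-2\eta,\qquad\beta_{\rho_j}\le g(a_j)+\epsilon,\qquad j\le J .$$

Replacing $\rho_j$ by $\max_{i\ge j}\rho_i$ preserves both inequalities, so we may assume $\rho_1\ge\dots\ge\rho_J$. Fix integers $L\ge a_1/\eta$ and $M\ge L/\epsilon$. Then

$$(a_j-2\eta)(L+1)\le(a_j-\eta)L. \tag{11}$$

To the block $B=(\tau,\tau+\ell_j]$ of level $j$, attach

$$v_B=\mathbf s^{(j)}_{\tau+\ell_j}.$$

**Lemma 4.** *If $D_t\le2^{\eta\ell/2}$ throughout the window, then $\iota_j\ge(1-\epsilon)r_j-o(1)$ for each $j\le J$. The term $o(1)$ vanishes as $\ell\to\infty$, uniformly in $N$, $t_0$ and the scheme.*

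*Proof.* Let $B$ be a block of level $j$ that is not among the last $L$ children of its parent. Such blocks make up a fraction of at least $1-\epsilon$ of their level. The interval

$$B^+=(\tau,\tau+(L+1)\ell_j]$$

lies in $\hat B$. Discarding packets cannot increase mutual information, so we may restrict the patterns $S$ to $B^+$.

Let $u=L\ell_j-\Delta$, which is positive for large $\ell$, and let $t=\tau+\ell_j+u$. The estimate $\hat{\mathbf s}_t$ is formed at the end of $B^+$. Define

$$m(S)=\frac1N\operatorname{mmse}(\mathbf s_t|\mathcal F_\tau,f_S),\qquad e(S)=\frac1N\operatorname{mmse}(v_B|\mathcal F_\tau,f_S).$$

Given $\Xi$, the arrival pattern in the window is independent of the process and of the packets. If its restriction to $B^+$ is $S$, all the packets available to the estimator are determined by $\mathcal F_\tau$ and $f_S$. Moreover, $\Pr\{S|\Xi\}\ge p_0P(S)$, where $p_0$ is the smallest entry of $\Pi$. Conditioning on $\Xi$ and on the pattern, and then averaging, gives

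$$D_t\ge p_0\sum_SP(S)\,m(S). \tag{12}$$

Running the dynamics backward,

$$v_B=A_j^{-u}\mathbf s_t^{(j)}-\sum_{i=1}^uA_j^{-i}\mathbf w^{(j)}_{\tau+\ell_j+i}.$$

The sum has second moment at most $cN$, and $\|A_j^{-u}\|^2\le c\,\ell^{2n}2^{-a_jL\ell_j}$. Therefore

$$e(S)\le c+c\,\ell^{2n}2^{-a_jL\ell_j}m(S). \tag{13}$$

Call $S$ *typical* if $Q_{\rho_j}(S)\le2^{(a_j-2\eta)(L+1)\ell_j}P(S)$. By (8), the typical patterns have $Q_{\rho_j}$-probability $1-o(1)$. By (11)–(13),

$$\sum_{S\text{ typical}}Q_{\rho_j}(S)\,e(S)\le c+c\,\ell^{2n}2^{-\eta L\ell_j}D_t\le c .$$

Markov's inequality now gives $e(S)\le\ell$ with $Q_{\rho_j}$-probability $1-o(1)$. For each such $S$, the Gaussian maximum-entropy bound and the inclusion $\mathcal F_\tau\subset\mathcal G_B^-$ give

$$h(v_B|\mathcal G_B^-,f_S)\le\frac{Nn_j}2\log(2\pi\mathrm e\ell). \tag{14}$$

The ancestors of $B$ carry only components with index less than $j$. Hence $\mathcal G_B^-$ is determined by $\Xi$ and by the noise variables other than $\mathbf w^{(j)}_{\tau+1}$. Given all of these, $v_B$ is a translate of $A_j^{\ell_j-1}\mathbf w^{(j)}_{\tau+1}$. Since $W\succ0$ and $\log|\det A_j|=r_j$,

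$$h(v_B|\mathcal G_B^-)\ge N(r_j\ell_j-c). \tag{15}$$

By (14) and (15), $I(v_B;f_S|\mathcal G_B^-)\ge N(r_j\ell_j-c\log\ell)$ with probability $1-o(1)$. The remaining patterns and blocks contribute nonnegative terms to $\iota_j$. ∎

Under the hypothesis of Lem. 4, Lem. 3 yields

$$R\ge(1-\epsilon)\sum_{j=1}^J\frac{r_j}{g(a_j)+\epsilon}+h_J-o(1). \tag{16}$$

*Proof of Prop. 1.* Choose $\epsilon$ so that the first term on the right of (16) exceeds $R$. This is possible also when $R^*=\infty$. Since $h_J\ge0$, the hypothesis of Lem. 4 fails for every large $\ell$.

Apply this to the first $M^J\ell$ steps of the given window, with $\ell=\lfloor d/M^J\rfloor\ge d/(2M^J)$. The claim follows with $\gamma=\eta/(4M^J)$. ∎

## IV. Rate–Distortion Tradeoff with a Decoding Delay

Let $R_N(D)$ be the infimum of the rates at which some scheme, with some finite delay $\Delta$, attains $\bar D_\infty\le D$. Let $\psi_1(\omega),\dots,\psi_n(\omega)$ be the eigenvalues of

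$$\Psi(\omega)=(I-A\mathrm e^{-\mathrm i\omega})^*\,W^{-1}(I-A\mathrm e^{-\mathrm i\omega}).$$

Define $\tilde R(D)$ by reverse water-filling, with parameter $\theta>0$:

$$D(\theta)=\frac1{2\pi}\int_{-\pi}^\pi\sum_i\min\left\{\theta,\frac1{\psi_i(\omega)}\right\}d\omega,\qquad \tilde R(D(\theta))=\frac1{4\pi}\int_{-\pi}^\pi\sum_i\log^+\frac1{\theta\psi_i(\omega)}\,d\omega .$$

Set $\tilde R(D)=0$ for $D\ge\sup_\theta D(\theta)$. The function $\tilde R$ is finite, convex and continuous on $(0,\infty)$.

**Theorem 2 (Rate–distortion tradeoff).** *For every $D>0$ and every $N$,*

$$R^*+\frac{\tilde R(D)}\beta\ \le\ R_N(D)\ \le\ R^*+\frac{\tilde R(D)}\beta+\frac\Gamma N .$$

*If $R^*=\infty$, this means that $R_N(D)=\infty$.*

*Remark 3.* The quantity $R_A(D)=\tilde R(D)+\sum_jr_j$ is the vector form of the classical rate–distortion function of an unstable autoregressive source [18], [19]. Th. 2 gives

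$$\lim_{N\to\infty}R_N(D)=\frac{R_A(D)}\beta+\sum_{j=1}^Jr_j\left(\frac1{g(a_j)}-\frac1\beta\right).$$

The first term is the rate predicted by source–channel separation. The second is strictly positive and is the same at every distortion. Sahai and Mitter [8] showed that the source must be split into streams of different reliabilities. Th. 2 determines what those streams cost together.

We first record two facts about *bridges*. The bridge on $(\tau,\tau+m)$ is

$$y=\big(s_t-\mathbb E[s_t|s_\tau,s_{\tau+m}]\big)_{\tau<t<\tau+m}.$$

It is Gaussian and independent of the states outside $(\tau,\tau+m)$. Its precision matrix is that of the quadratic form

$$\sum_{t=\tau+1}^{\tau+m}(s_t-As_{t-1})^{\mathsf T}W^{-1}(s_t-As_{t-1}) \tag{17}$$

with zero endpoints. This matrix is block Toeplitz with symbol $\Psi$.

*First fact.* Let $(mD_m(\theta),mR_m(\theta))$ be the point of the rate–distortion curve of $y$ at water level $\theta$. The block Szegő theorem states that the sum of $\varphi$ over the eigenvalues of the precision matrix, divided by $m$, tends to $\frac1{2\pi}\int\sum_i\varphi(\psi_i(\omega))\,d\omega$. This holds for continuous $\varphi$ [20], and for $\varphi=\log$ when $\log\det\Psi$ is integrable [21].

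Here $\det\Psi$ is a nonzero trigonometric polynomial, so its logarithm is integrable. Since $\log^+(1/x)=\log^+x-\log x$, we get

$$D_m(\theta)\to D(\theta),\qquad R_m(\theta)\to\tilde R(D(\theta)). \tag{18}$$

*Second fact.* The linear map from the endpoints to the conditional mean of the path has norm at most $m^c$, for $m\ge2$.

To see this, note that the conditional mean minimizes (17) given the endpoints $z,z'$. Comparison with the path that vanishes in the interior shows that its driving terms have total squared norm at most $c(\|z\|^2+\|z'\|^2)$. Now solve for component $J+1$ forward from $z$, and for the other components backward from $z'$. All the matrix powers involved grow at most polynomially.

### A. Achievability

Again take $N=1$, and let $R>R^*+\Gamma+\tilde R(D)/\beta$. Apply Lem. 1 with $R_1$ just above $R^*+\Gamma-K$. The number $R_2$ of unused bits per frame then satisfies $\beta R_2>\tilde R(D)$. Choose $\theta$ with $D(\theta)<D$ and $\tilde R(D(\theta))<\beta R_2$.

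Run Scheme 1 with a large $\nu$. By the second fact, using quantized checkpoints in place of the true endpoints changes the conditional means by an amount that vanishes uniformly as $\ell\to\infty$.

The bridges of different epochs are i.i.d. Compress them in groups of $k$ epochs. By (18) and the rate–distortion theorem, for large $\ell$ and $k$ this can be done at a rate per step below $\beta R_2$, and with a distortion per step below $D$, both by fixed margins.

Send each group during the next $k$ epochs, using a binary linear block code on the unused bits. The fraction of arriving packets tends to $\beta$. Hence, for a suitable code, the probability that the group is not determined vanishes as $k\to\infty$. This event depends only on the arrival pattern.

At time $t+\Delta$, the estimator checks whether it knows the bridge description and all the checkpoints at both ends of the epoch of $t$. If so, it adds the reconstructed bridge to the interpolation of the checkpoints. Otherwise it outputs the zero-delay estimate of Scheme 1.

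By (6), the probability of the second case is arbitrarily small, uniformly in $t$, when $k$ and then $\Delta$ are large. By (7) and Hölder's inequality, so is its contribution to the distortion. Thus $\bar D_\infty\le D$. ∎

### B. Impossibility (Converse)

Suppose that $\bar D_\infty\le D$. By Th. 1(b), we may assume that $\tilde R(D)>0$, so that $D=D(\theta)$ for some $\theta$.

Use the window $(0,\ell_0]$. For large $\ell$, every $D_t$ in it is at most $(D+1)\ell_0\le2^{\eta\ell/2}$. Thus (16) holds, and it remains to bound $h_J$.

Let $B=(\tau,\tau+\ell]$ be a block of level $J$, and put $m=\ell-\Delta$. Let $\mathbf y$ collect the $N$ bridges on $(\tau,\tau+m)$. Let $\mathcal G'$ be generated by $\Xi$ and the states outside this interval. Then $\mathcal G_B\subset\mathcal G'$, and $\mathbf y$ is independent of $\mathcal G'$.

The Gaussian rate–distortion curve has a supporting line of slope $-\zeta$ at water level $\theta$, where $\zeta=(\log\mathrm e)/(2\theta)$. So for every pattern $S$ on $B$,

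$$H(f_S|\mathcal G_B)\ge I(\mathbf y;f_S,\mathcal G')\ge Nm\big(R_m(\theta)+\zeta D_m(\theta)\big)-\zeta\operatorname{mmse}(\mathbf y|f_S,\mathcal G').$$

For $\tau<t<\tau+m$, the estimate $\hat{\mathbf s}_t$ is formed by the end of $B$. The packets sent before $B$ are $\mathcal G'$-measurable, and the arrival pattern is independent of the process and of $\Xi$. Hence

$$\sum_SP(S)\operatorname{mmse}(\mathbf y|f_S,\mathcal G')\le N\sum_{t\in B}D_t .$$

Average over $S\sim Q_0=P$ and sum over $B$ to get

$$\beta h_J\ge\frac m\ell\big(R_m(\theta)+\zeta D_m(\theta)\big)-\zeta\bar D_{\ell_0}.$$

By (18), the lower limit of the right side is at least $\tilde R(D)$. Substitute in (16), and let $\ell\to\infty$ and then $\epsilon\to0$. ∎

## V. Packet Erasures with Delayed or Lost ACKs

We consider two kinds of imperfect feedback.

With *ACK delay* $d$, the observer at time $t$ knows the arrivals up to time $t-d-1$. The cases $d=0$ and $d=1$ are those of [1].

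With *ACK loss probability* $q$, the state estimator returns a message after each step. The message may have any size and content. It is lost with probability $q$, independently of everything else.

**Theorem 3 (Imperfect ACKs).** *Let $R<R^*$, and let $\gamma$ and $d_0$ be as in Prop. 1. The following hold for every $N$ and every scheme.*

*(a) With ACK delay $d\ge d_0$, we have $\bar D_\infty\ge2^{\gamma d}/d$.*

*(b) With ACK loss probability $q>2^{-\gamma}$, we have $\bar D_\infty=\infty$.*

*Proof.* In case (a), every window of length $d$ is blind. Partition time into such windows and apply Prop. 1.

In case (b), include the feedback losses in the shared randomness. Fix a window of length $d\ge d_0$. With probability $q^d$, all the messages returned during it are lost. Conditioning on this event does not change the law of the process or of the forward channel, and makes the window blind. Some time in the window therefore has $D_t\ge q^d2^{\gamma d}$. It follows that $\bar D_\infty\ge(q2^\gamma)^d/d$ for every $d\ge d_0$. ∎

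*Remark 4.* For $R>R^*+\Gamma/N$, Scheme 1 needs no feedback. So in the many-process limit, $R^*$ is exactly the threshold for an MMSE that is bounded uniformly in the ACK delay. It is also the limit of the minimum rate as $q\to1$.

*Remark 5.* Th. 3 has content already in the scalar setting of [1] with $K=1$. Condition (1) reads $R>R_{\rm ACK}$, where $\Lambda(2R_{\rm ACK})=a_1$. Since $\rho^*>2R_{\rm ACK}$, concavity gives

$$g(a_1)<\frac{\Lambda(\rho^*)}{\rho^*}\le\frac{a_1}{2R_{\rm ACK}},$$

that is, $R^*>R_{\rm ACK}$. For $\alpha=1.2$ and $\beta=1/2$, we have $R_{\rm ACK}\approx0.68$ and $R^*\approx2.59$. At every rate in between, the MMSE is finite with instantaneous ACKs, yet grows at least exponentially with their delay.

## VI. The Anytime Rate Region

Let $N=1$, and replace the process by $J$ independent streams of uniform bits. Stream $j$ supplies $\lfloor r_jt\rfloor$ bits by time $t$. Fix arbitrary exponents $a_1\ge\dots\ge a_J>0$ with $g(a_1)>0$, and define $\Gamma$ by (4).

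Following [7], the rates $(r_1,\dots,r_J)$ are *achievable* if some code without feedback has the following property for all $j$, $t$ and $m$. At time $t+m$, the probability of an error among the bits of stream $j$ supplied by time $t$ is at most $c\,2^{-a_jm}$.

**Theorem 4 (Anytime rate region).** *The rates are achievable if $\sum_jr_j/g(a_j)<R-\Gamma$, and only if $\sum_jr_j/g(a_j)\le R$.*

*Proof. Achievability.* Apply Lem. 1. Collecting the bits into epochs adds only a constant delay.

*Impossibility.* Take the window $(0,\ell_0]$ and the parameters of Step 4. Let $\mathcal F_t$ be generated by the shared randomness and the bits supplied by time $t$. For a block $B$ of level $j$, let $v_B$ consist of the bits of stream $j$ supplied during $B$. It is independent of $\mathcal G_B^-$, and has entropy at least $r_j\ell_j-1$.

For a pattern $S$ on $B^+$, let $e(S)$ be the least error probability in recovering $v_B$ from $\mathcal F_\tau$ and $f_S$. By assumption, $\sum_SP(S)e(S)\le c\,2^{-a_jL\ell_j}$. By (11),

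$$\sum_{S\text{ typical}}Q_{\rho_j}(S)\,e(S)\le c\,2^{-\eta L\ell_j}.$$

Fano's inequality gives $\iota_j\ge(1-\epsilon)r_j-o(1)$. Apply Lem. 3, and let $\ell\to\infty$ and then $\epsilon\to0$. ∎

## VII. Application to Networked Control

Consider the plant

$$z_t=Az_{t-1}+u_{t-1}+w_t,\qquad z_0=0,\quad u_0=0,$$

where $u_t$ is computed from the packets received by time $t$. Suppose that the observer measures the uncontrolled process $s_t$, and not the effect of the control. This is the case when it is located at a leader, and $z_t$ is the offset between the leader and a remote follower.

**Corollary 1 (Quadratic cost).** *For $N$ such plants, the long-run average of $\mathbb E[\|\mathbf z_t\|^2+\|\mathbf u_t\|^2]$ can be made finite if $R>R^*+\Gamma/N$. It is infinite if $R<R^*$.*

*Proof.* The difference $s_t-z_t$ is a function of past controls. It is thus an estimate of $s_t$ with error $z_t$, and Th. 1(b) applies.

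For achievability, take the estimates of Th. 1(a), with $\hat s_0=0$, and set $u_t=-A(\hat s_t-A\hat s_{t-1})$. By induction,

$$z_t=s_t-A\hat s_{t-1}=A(s_{t-1}-\hat s_{t-1})+w_t,\qquad u_t=-A\big(z_t-(s_t-\hat s_t)\big).$$

Both have bounded second moments. ∎

If the observer sees $z_t$ itself, the controller can signal ACKs through the plant [6], and the converse does not apply.

## VIII. Discussion

### A. Channels That Are Not Monotone

Monotonicity is used only in Lem. 2, so the achievability results hold without it. The lemma itself can fail.

Let $K=1$, let the channel state be the arrival indicator, and let it repeat its previous value with probability $\epsilon$. Take $2^{-\rho}=2\epsilon^2$, and let $\epsilon\to0$. The Perron root of $\Pi_\rho$ is asymptotic to $2\epsilon$. Given that packet 1 arrives, the probability that packet 4 arrives then tends to $1/4$ under $Q_\rho$ and to $0$ under $P$. If these two packets carry the same uniform bit and the others are constant, then $H_\rho/\beta_\rho\to7/4$, while $H_0/\beta\to2$.

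We do not know the threshold for such channels.

### B. A Single Process

For $N=1$, our bounds differ by $\Gamma$ bits. The gap comes from the minimum lane width that the tree codes need in order to attain the large-deviation exponent of the channel. The exact threshold for short packets is not determined here.

### C. The Distortion at Zero Delay

Th. 1 determines when the real-time MMSE is finite, and Th. 2 determines the best distortion when any finite delay is allowed. The lower bound of Th. 2 also applies at $\Delta=0$, but we do not claim that it is tight there. We also leave open the best exponent $\gamma$ in Th. 3.

## References

[1] A. Khina, V. Kostina, A. Khisti, and B. Hassibi, "Tracking and control of Gauss–Markov processes over packet-drop channels with acknowledgments," arXiv:1702.01779.

[2] G. N. Nair and R. J. Evans, "Stabilizability of stochastic linear systems with finite feedback data rates," *SIAM J. Control Optim.*, 2004.

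[3] S. Tatikonda and S. Mitter, "Control under communication constraints," *IEEE Trans. Autom. Control*, 2004.

[4] P. Minero, M. Franceschetti, S. Dey, and G. N. Nair, "Data rate theorem for stabilization over time-varying feedback channels," *IEEE Trans. Autom. Control*, 2009.

[5] F. Etezadi, A. Khisti, and M. Trott, "Zero-delay sequential transmission of Markov sources over burst erasure channels," *IEEE Trans. Inf. Theory*, 2014.

[6] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: Scalar systems," *IEEE Trans. Inf. Theory*, 2006.

[7] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part II: Vector systems," arXiv:cs/0610146.

[8] A. Sahai and S. Mitter, "Source coding and channel requirements for unstable processes," arXiv:cs/0610143.

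[9] M. S. Pinsker, "Bounds of the probability and of the number of correctable errors for nonblock codes," *Probl. Peredachi Inf.*, 1967.

[10] A. Sahai, "Why block length and delay behave differently if feedback is present," arXiv:cs/0610138.

[11] R. T. Sukhavasi and B. Hassibi, "Error correcting codes for distributed control," arXiv:1112.4236.

[12] A. Albanese, J. Blömer, J. Edmonds, M. Luby, and M. Sudan, "Priority encoding transmission," *IEEE Trans. Inf. Theory*, 1996.

[13] R. W. Yeung and Z. Zhang, "On symmetrical multilevel diversity coding," *IEEE Trans. Inf. Theory*, 1999.

[14] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inf. Control*, 1978.

[15] S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu, and J. Apostolopoulos, "Optimal multiplexed erasure codes for streaming messages with different decoding delays," arXiv:1901.03769.

[16] T. Berger, "Information rates of Wiener processes," *IEEE Trans. Inf. Theory*, 1970.

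[17] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, "Correlation inequalities on some partially ordered sets," *Commun. Math. Phys.*, 1971.

[18] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inf. Theory*, 1970.

[19] T. Hashimoto and S. Arimoto, "On the rate-distortion function for the nonstationary Gaussian autoregressive process," *IEEE Trans. Inf. Theory*, 1980.

[20] P. Tilli, "A note on the spectral distribution of Toeplitz matrices," *Linear Multilinear Algebra*, 1998.

[21] N. Wiener and P. Masani, "The prediction theory of multivariate stochastic processes, I," *Acta Math.*, 1957.
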